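\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\title{On the existence and the minimal realization of the complex
structure in the Gupta--Bleuler quantization method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the existence problem for the complex structure which splits the
mixed fermionic constraints of the massless superparticle, for every
dimension $d\ge3$ and any number of supersymmetries. The answer depends on
an integer $r=0,1,2$, periodic in $d$ modulo 8. For $r=2$, which includes
the $N=1$ models in $d=10$ and $11$, the original phase space carries no
continuous solution even if Lorentz covariance is given up. For $d>3$ the
least number of auxiliary variables in a covariant solution is proved to be
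$r(d-1-r)$. For $d=10$, $N=1$ all solutions are found. They fall into two
families, of which the solution of Bellucci and Galajinsky represents one.
\end{abstract}

\section{Introduction}

The Gupta--Bleuler method \cite{GB} treats second class constraints by
dividing them into two complex conjugate sets and imposing one set on the
states \cite{AKLH,HKLH}. Locally such a division presents no difficulty.
Whether it can be made globally, and in agreement with the symmetries of a
model, has to be decided case by case.

For the massless superparticle \cite{CBS} there are $n$ real fermionic
constraints $L_\alpha\approx0$, with
\begin{equation}\label{alg}
\{L_\alpha,L_\beta\}=2i\,g_{\alpha\beta}(p),\qquad g(p)=\Gamma^ap_a,\qquad
{\rm rank}\,g(p)=n/2
\end{equation}
on the cone $p^2=0$, $p^0>0$. Let $S=\R^n$ be the space of coefficients in
$L(\chi)=\chi^\alpha L_\alpha$. In the formulation of Bellucci and
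Galajinsky \cite{BG1}, one looks for a real matrix $J$ acting on $S$ such
that\footnote{Our $J$ is the transpose of the matrix in Ref.~\cite{BG1}.
Eq.~(\ref{J}) is only required on the constraint surface.}
\begin{equation}\label{J}
J^2=-1,\qquad J^Tg+gJ=0,
\end{equation}
\begin{equation}\label{br}
\{L,J\}=0,\qquad \{J,J\}=0,\qquad \{J,p^2\}=0 .
\end{equation}
The physical states are then selected by
\begin{equation}\label{phys}
\hat p^2\Psi=0,\qquad
\hat L(\chi)\Psi=0\quad\mbox{whenever}\quad g\chi=0\quad\mbox{or}\quad
J\chi=i\chi .
\end{equation}
We call two solutions {\it equivalent} if they lead to the same linear span
of constraints in Eq.~(\ref{phys}).

Several particular cases are understood. If the spinor has an invariant
complex structure, as in $d=4,6,8$ or in the type IIB theory, a constant $J$
will do \cite{AKLH,HRS,BO}. For $d=10$, $N=1$ the method has long been known
to conflict with covariance \cite{Mik}, and harmonic variables were used to
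quantize that model covariantly \cite{NPS}. The main result of
Ref.~\cite{BG1} is the $10d$ solution
\begin{equation}\label{AB}
J=\Gamma^{ab}A_aB_b,\qquad A^2=B^2=1,\qquad (AB)=(Ap)=(Bp)=0,
\end{equation}
with two auxiliary vectors, which we have taken orthonormal (see also
Ref.~\cite{BG2}). It was obtained from an ansatz, and the existence of other
solutions was left open. Bandos \cite{Ban} split the on-shell fermions in
$d=10$ and $11$ by means of harmonics on $SO(d-2)/[SO(d-4)\times U(1)]$.
Recently Bandos and Tsulaia \cite{BT} did so for the type IIA particle with
the help of a unit $SO(8)$ vector.

These constructions show that certain auxiliary variables are sufficient.
They do not tell how many are necessary, or whether all of them could be
avoided at the price of covariance. We answer both questions for all $d$.
Let $S$ consist of $N$ irreducible real spinors, with $N=N_++N_-$ according
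to chirality when $d\equiv2\pmod 8$. Define $r$ by the table
\begin{equation}\label{tab}
\begin{array}{c|ccc}
d\bmod 8& r=0& r=1& r=2\\ \hline
0,4,5,6,7&\mbox{any $N$}&-&-\\
1&\mbox{$N$ even}&\mbox{$N$ odd}&-\\
2&\mbox{$N_+,N_-$ even}&\mbox{$N_+,N_-$ odd}&\mbox{$N$ odd}\\
3&\mbox{$N$ even}&-&\mbox{$N$ odd}
\end{array}
\end{equation}
We shall prove the following.
\begin{itemize}
\item[(A)] The original phase space carries a Lorentz covariant solution if
and only if $r=0$.
\item[(B)] It carries a continuous solution, covariant or not, if and only if
$r\le1$.
\item[(C)] Leave aside $d=3$ with $N$ odd, where Eq.~(\ref{J}) has no
solution at all. The least number of auxiliary variables in a covariant
solution is
\begin{equation}\label{nu}
\nu_{\min}=r(d-1-r).
\end{equation}
At fixed $p$, the smallest orbit of the little group in the set of
equivalence classes has dimension $r(d-2-r)$. For $N=1$, $r=2$, $d\ge11$
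this orbit is unique.
\item[(D)] For $d=10$, $N=1$ the solutions at fixed $p$ form a manifold of
dimension 76. Each of them is equivalent either to one of the form
(\ref{AB}) or to one of the form (\ref{new}) below. The two families cannot
be deformed into each other.
\end{itemize}
Statement (A) expresses the familiar reality properties of spinors and is
included for completeness. In $d=10,11$ the minima in (C) are attained by
essentially the constructions of Refs.~\cite{BG1,Ban,BT}. Statement (B), the
lower bounds and the uniqueness in (C), and the classification (D) are, to
our knowledge, new.

In Sec.~2 Eq.~(\ref{J}) is solved at a fixed momentum. Section 3 applies
this to $d=10$. The original phase space is examined in Sec.~4, and its
covariant extensions in Sec.~5. Section 6 gives an action for the auxiliary
variables, and Sec.~7 finds the solutions of Eq.~(\ref{phys}). Open
questions are listed in Sec.~8. An estimate on subalgebras of $so(m)$ is
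proved in the Appendix.

\section{What happens at a fixed momentum?}

Our plan is to decompose $J$ with respect to the little group of $p$. No
Fierz identities are then needed, and all dimensions can be treated at once.
All the solutions we construct depend only on $p$ and on auxiliary
coordinates, so that Eq.~(\ref{br}) holds automatically. The negative
results use Eq.~(\ref{J}) alone.

As usual, the matrices $\Gamma^a$ are real and symmetric, and the
coefficient of the energy in $g(p)$ is positive definite. In a suitable
basis of $S$,
\begin{equation}
g(p)=p^0+p^k\gamma_k,\qquad k=1,\dots,d-1 .
\end{equation}
Write $\gamma_u=u^k\gamma_k$. For a unit vector $u$ both $1+\gamma_u$ and
$1-\gamma_u$ have rank $n/2$. Hence $\gamma_u^2=1$, that is,
\begin{equation}\label{cl}
\gamma_k\gamma_l+\gamma_l\gamma_k=2\delta_{kl},\qquad\gamma_k^T=\gamma_k .
\end{equation}
The connected Lorentz group $G={\rm Spin}(1,d-1)$ acts on $S$ with the
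generators $\frac12\gamma_k$ and $\frac12\gamma_k\gamma_l$, $k\ne l$, so that
$\Lambda^Tg(\Lambda p)\Lambda=g(p)$. It acts on solutions by
$J\to\Lambda J\Lambda^{-1}$.

Put $m=d-2$, $\gamma=\gamma_{d-1}$, and pass to the frame
$\bar p=(E,0,\dots,0,E)$, where $g=E(1+\gamma)$. Then $S=W\oplus K$, with
$\gamma=1$ on $W$ and $\gamma=-1$ on $K$. The space $K$ labels the first
class constraints, and $W\simeq S/K$ the second class ones. The little group
is generated by the transverse rotations $so(m)$ and by the null rotations
\begin{equation}\label{T}
T_v=\gamma_v(1+\gamma),\qquad v\in\R^m,
\end{equation}
which map $W$ into $K$ and annihilate $K$.

The second equation in (\ref{J}) says that $gJ$ is antisymmetric. Since $g$
is proportional to the projector on $W$, the general solution of
Eq.~(\ref{J}) has the block form
\begin{equation}\label{gen}
J=\begin{pmatrix} j&0\\ c&\tilde\jmath\end{pmatrix},\qquad
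j^T=-j,\qquad j^2=\tilde\jmath^{\,2}=-1,\qquad cj+\tilde\jmath c=0 .
\end{equation}
It exists precisely when $\dim W=n/2$ is even. For $d\ge4$ this always holds,
because $\gamma_1\gamma_2$ is a complex structure on $W$. For $d=3$ one has
$\dim W=N$, so odd $N$ is excluded, as was noticed for $N=1$ in
Ref.~\cite{BG1}.

Let $\dim W=2\ell$. The block $j$ runs over $O(2\ell)/U(\ell)$, the block
$\tilde\jmath$ over $GL(2\ell,\R)/GL(\ell,\C)$, and $c$ over the antilinear
maps from $(W,j)$ to $(K,\tilde\jmath)$. The number of parameters is
\begin{equation}\label{count}
\ell(\ell-1)+2\ell^2+2\ell^2 .
\end{equation}
The spinors $\chi$ in Eq.~(\ref{phys}) span the space
\begin{equation}\label{span}
W_j\oplus K_\C,\qquad W_j=\{w\in W_\C:\ jw=iw\}.
\end{equation}
Thus two solutions are equivalent if and only if they have the same $j$.
The null rotations leave $j$ unchanged, so the little group acts on the
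equivalence classes through ${\rm Spin}(m)$.

We shall need to know which rotations can commute with $j$. Recall the
standard facts \cite{ABS,LM}. An irreducible real representation of the
algebra (\ref{cl}) has commutant $\R$ for $d\equiv1,2,3\pmod8$, and $\C$ or
$\mathbb H$ otherwise. In the first case its $W$ is an irreducible spinor
of $so(m)$, again with commutant $\R$. We denote it by $\Sigma$ for
$m\equiv7,1$, and by $\Sigma_\pm$ for the two chiralities at $m\equiv0$.
Under $so(m-1)$,
\begin{equation}\label{branch}
\Sigma_\pm\to\Sigma\quad(m\equiv0),\qquad
\Sigma\to\Sigma_+\oplus\Sigma_-\quad(m\equiv1,\ m>1).
\end{equation}
Under a subalgebra $spin(7)\subset so(8)$ which is irreducible on vectors,
one of $\Sigma_\pm$ becomes ${\bf 8}$ and the other ${\bf 7}\oplus{\bf 1}$.
All these representations have commutant $\R$.

Now, an invariant complex structure preserves the sum of all copies of a
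given irreducible representation. If the latter has commutant $\R$ and
occurs $q$ times, the complex structure acts there as a real $q\times q$
matrix with square $-1$. Hence $q$ is even. Comparing with the table
(\ref{tab}), we obtain for $d>3$:
\begin{itemize}
\item[(i)] if $r\ge1$, no $j$ commutes with $so(m)$;
\item[(ii)] if $r=2$, no $j$ commutes with an $so(m-1)$ fixing a vector, nor,
for $m=8$, with a $spin(7)$.
\end{itemize}

\section{The general solution for $d=10$}

Let $d=10$, $N=1$. Then $\ell=4$, and Eq.~(\ref{count}) gives
$12+32+32=76$ parameters. The spinor representation maps $so(8)$ injectively
into $so(W)$, and both algebras have dimension 28. The little group
therefore acts on $W$ as the whole of $SO(W)$. It follows that the matrices
$j$ form exactly two orbits. Each is a copy of $SO(8)/U(4)$, and they are
distinguished by the orientation which $j$ induces on $W$.

One orbit passes through $j=\gamma_1\gamma_2$. It consists of the matrices
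$\gamma_A\gamma_B$ with orthonormal transverse $A,B$, and so corresponds to
Eq.~(\ref{AB}).

To represent the other orbit, take six orthonormal vectors $A_\rho,B_\rho$,
$\rho=1,2,3$, orthogonal to $p$, and set
\begin{equation}\label{new}
J'=\frac12\left(I_1+I_2+I_3+I_1I_2I_3\right),\qquad
I_\rho=\Gamma^{ab}A_{\rho\,a}B_{\rho\,b}.
\end{equation}
This expression is covariant, so it may be checked in a convenient frame. At
$p=\bar p$ a null rotation removes the components of the six vectors along
$p$. A transverse rotation then gives
\begin{equation}
I_1=\gamma_1\gamma_2,\qquad I_2=\gamma_3\gamma_4,\qquad I_3=\gamma_5\gamma_6 .
\end{equation}
These matrices are antisymmetric, and they commute with each other and with
$g$. Hence $J'$ is antisymmetric and commutes with $g$, which is the second
equation in (\ref{J}). On a common eigenvector with
$I_\rho=i\epsilon_\rho$, $\epsilon_\rho=\pm1$, one finds
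\begin{equation}
J'=\frac i2\left(\epsilon_1+\epsilon_2+\epsilon_3
-\epsilon_1\epsilon_2\epsilon_3\right)
=i\,{\rm sign}(\epsilon_1+\epsilon_2+\epsilon_3).
\end{equation}
Therefore $J'^2=-1$.

The weights of $W_\C$ are $\frac12(\pm1,\pm1,\pm1,\pm1)$ with a fixed
product of signs, so each triple $(\epsilon_1,\epsilon_2,\epsilon_3)$ occurs
in it once. The eigenvalues of $J'$ and $I_1$ coincide, except for the
triples $(+,-,-)$ and $(-,+,+)$, where they are opposite. In other words, on
$W$ the matrix $J'$ is obtained from $I_1$ by changing its sign in a single
real two-plane. This reverses the orientation.

Thus Eqs.~(\ref{AB}) and (\ref{new}) exhaust the equivalence classes, and no
continuous path of solutions joins them. Together with Eq.~(\ref{gen}) this
proves (D).

Ref.~\cite{BG1} expands $J$ in the matrices $1,\Gamma^{ab},\Gamma^{abcd}$
and sets the last coefficient $J_{abcd}$ to zero. The equations obtained
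there remove the scalar part and force the bivector to be simple, which
leaves only Eq.~(\ref{AB}). So $J_{abcd}\ne0$ throughout the second family.
In Eq.~(\ref{new}) it is dual to the six-form $I_1I_2I_3$. The stabilizers
of the two kinds of $j$ are the two subgroups $SU(4)\times U(1)$ known from
the light-cone superstring, under which the transverse vector splits as
${\bf 6}+{\bf 1}+{\bf 1}$ \cite{GS} and as ${\bf 4}+\bar{\bf 4}$ \cite{Ber}.

\section{An obstruction in the original phase space}

Suppose that $J$ depends only on the variables of the superparticle. Setting
$x$ and the odd variables to zero, we get a solution $J(p)$ of
Eq.~(\ref{J}) on the cone. It is continuous, or covariant, if the original
one was. A covariant $J(\bar p)$ commutes with the little group, which is
impossible for $r\ge1$ by (i). We now go through the three values of $r$.

Let $r=0$. Decompose $S$ into mutually orthogonal irreducible
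representations of the algebra (\ref{cl}). If the commutant is $\C$ or
$\mathbb H$, each summand carries a matrix $J$ with $J^2=-1$ which commutes
with all $\gamma_k$. The matrix $J+J^T$ is symmetric and commutes with the
$\gamma_k$, so it is a multiple of unity. Being traceless, it vanishes. If
the commutant is $\R$, the summands can be grouped in identical pairs, and
on each pair we take
$J=1\otimes\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
In both cases $J$ is a constant, Lorentz invariant solution. This proves (A).

Let $r=1$. Removing identical pairs, which are treated as above, we are left
with $N=1$ for $d\equiv1$, or with $N_+=N_-=1$ for $d\equiv2$. In both cases
there is a matrix $\gamma_*$ obeying
\begin{equation}\label{star}
\gamma_*^T=\gamma_*,\qquad\gamma_*^2=1,\qquad
\gamma_*\gamma_k+\gamma_k\gamma_*=0 .
\end{equation}
For $d\equiv1$ it is $\gamma_1\cdots\gamma_{d-1}$. For $d\equiv2$ the two
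chiralities differ by the sign of all $\gamma_k$, so that
$\gamma_k=\gamma'_k\otimes\sigma_3$, and we take $\gamma_*=1\otimes\sigma_1$.
With $u^k=p^k/p^0$, put
\begin{equation}\label{glob}
J(p)=R\,\gamma_1\gamma_2\,R,\qquad R=\frac{\gamma_*+\gamma_u}{\sqrt2}.
\end{equation}
One has $R^T=R$, $R^2=1$ and $R\gamma_*R=\gamma_u$. As $\gamma_1\gamma_2$
commutes with $\gamma_*$, the matrix (\ref{glob}) commutes with $\gamma_u$,
and hence with $g(p)$. It is antisymmetric and its square is $-1$. Thus it
is a smooth, noncovariant solution on the whole cone.

Let $r=2$. Consider the momenta $p=(1,u)$, $u\in S^m$. By Eq.~(\ref{gen}),
$J(p)$ preserves the kernel of $g(p)$. It therefore induces a complex
structure on the vector bundle $\mathcal W$ over $S^m$ with the fibres
\begin{equation}
\mathcal W_u=S/\ker g(p)\simeq\{\chi\in S:\ \gamma_u\chi=\chi\}.
\end{equation}
We shall show that $\mathcal W$ has no complex structure.

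A nonzero vector with $\gamma_u\chi=\chi$ and $\gamma\chi=\mp\chi$ exists
only for $u^{d-1}=\mp1$, as is seen by applying
$\gamma_u\gamma+\gamma\gamma_u=2u^{d-1}$ to it. Hence orthogonal projection
identifies $\mathcal W_u$ with $W$ on the upper hemisphere, and with $K$ on
the lower one. On the equator $\mathcal W_u$ consists of the vectors
$w+\gamma_uw$, $w\in W$. The transition function is therefore
\begin{equation}\label{clutch}
\gamma_u:\ W\to K,\qquad u\in S^{m-1}.
\end{equation}
The matrices $e_k=\gamma_k\gamma$, $k\le m$, anticommute, obey $e_k^2=-1$,
and coincide with $\gamma_k$ on $W$. They make $W\oplus K$ a graded Clifford
module with $N$ irreducible summands, and Eq.~(\ref{clutch}) is Clifford
multiplication.

Here we use the theorem of Atiyah, Bott and Shapiro (Theorem 11.5 of
Ref.~\cite{ABS}; see also Ref.~\cite{LM}, Chap.~I, \S9). Assign to a graded
real module the reduced class of the bundle glued by Clifford
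multiplication. This gives an isomorphism from the group of graded modules,
taken modulo those which extend to $m+1$ generators, onto
$\widetilde{KO}(S^m)$. For $m\equiv0\pmod8$ the group is $\Z$, and the two
irreducible modules give $\pm1$. For $m\equiv1$ it is $\Z_2$, generated by
the irreducible module. In our case
\begin{equation}\label{class}
[\mathcal W]=\pm(N_+-N_-)\in\Z\quad(d\equiv2),\qquad
[\mathcal W]=N\bmod2\in\Z_2\quad(d\equiv3).
\end{equation}

If $\mathcal W$ had a complex structure, its class would lie in the image of
the map $\widetilde K(S^m)\to\widetilde{KO}(S^m)$ which forgets this
structure. For odd $m$ one has $\widetilde K(S^m)=0$, and the image is zero.
For $m\equiv0\pmod8$ complexification
$\widetilde{KO}(S^m)\to\widetilde K(S^m)$ is an isomorphism \cite{ABS}.
Complexifying a real bundle and then forgetting the complex structure
doubles it, so the image is $2\Z$. In both cases Eq.~(\ref{class}) requires
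$N$ to be even, contrary to $r=2$. This proves (B).\footnote{For $d=10$,
$N=1$ there is an independent check. The bundle $\mathcal W$ is the
octonionic Hopf bundle over $S^8$, with Euler number $\pm1$. By Bott's
integrality theorem, the fourth Chern number of a complex bundle over $S^8$
is divisible by $3!$.}

Thus for the $N=1$ superparticle in $d=10$ or $11$ every choice of $J(p)$
is singular for some direction of the momentum. The failure in $d=3$ is the
first member of the same series.

\section{A minimal extension for arbitrary $d$}

By a covariant extension we mean a manifold $X$ with a smooth action of $G$,
a covariant map $\xi\mapsto p(\xi)$ from $X$ to the cone, and a solution
$J(\xi)$ of Eq.~(\ref{J}) such that
$J(\Lambda\xi)=\Lambda J(\xi)\Lambda^{-1}$. The points of $X$ are the allowed
values of the momentum and of the bosonic auxiliary variables. The latter
may be vectors, spinors or harmonics, subject to any covariant conditions.
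The number of independent auxiliary variables is
\begin{equation}
\nu=\dim X-(d-1).
\end{equation}
The case $r=0$ is settled, so let $r\ge1$ and $d>3$. Then $m\ge7$, and
$m\ge8$ if $r=2$.

Choose $\xi$ with $p(\xi)=\bar p$, and write $J=J(\xi)$ in the form
(\ref{gen}). A Lorentz transformation which fixes $\xi$ belongs to the little
group and commutes with $J$. Since $X$ contains the orbit of $\xi$, the
number $\nu$ is at least the rank of the linear map $Y\mapsto[Y,J]$ on the
Lie algebra of the little group. Introduce
\begin{equation}
\h=\{Y\in so(m):\ [Y,j]=0\},\qquad V=\{v\in\R^m:\ [T_v,J]=0\}.
\end{equation}
The upper left blocks of the commutators $[Y,J]$ span a space of dimension
${\rm codim}\,\h$. The commutators $[T_v,J]$ have a vanishing upper left
block and span a space of dimension $m-\dim V$. Hence
\begin{equation}\label{two}
\nu\ge{\rm codim}\,\h+(m-\dim V).
\end{equation}

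Consider the first term, which is the dimension of the orbit of $j$. It is
shown in the Appendix that a proper subalgebra of $so(m)$, $m\ge7$, has
codimension at least $m-1$. For $m\ge8$ the codimension is at least
$2(m-2)$, unless the subalgebra is $so(m-1)$ or $spin(7)\subset so(8)$. By
(i), $\h$ is proper. By (ii), the two exceptions do not occur for $r=2$.
Therefore
\begin{equation}\label{b1}
{\rm codim}\,\h\ge r(m-r).
\end{equation}

Consider the second term. By Eqs.~(\ref{T}) and (\ref{gen}), $v\in V$ means
that $\gamma_vj=\tilde\jmath\gamma_v$ on $W$. Multiplying by $\gamma_v$ on
both sides gives $j\gamma_v=\gamma_v\tilde\jmath$ on $K$. For $v,v'\in V$ we
then have on $W$
\begin{equation}
\gamma_v\gamma_{v'}\,j=\gamma_v\,\tilde\jmath\,\gamma_{v'}
=j\,\gamma_v\gamma_{v'} .
\end{equation}
So $\h$ contains $so(V)$. By (i) and (ii) this implies
\begin{equation}\label{b2}
m-\dim V\ge r .
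\end{equation}
Eqs.~(\ref{two}), (\ref{b1}) and (\ref{b2}) give $\nu\ge r(d-1-r)$.

Both bounds are attained. Let $X$ consist of a momentum $p$ and an oriented
space-like $r$-plane orthogonal to it. The vectors orthogonal to $p$ form a
space of dimension $d-1$, so that $\nu=r(d-1-r)$. As in Sec.~3, every point
of $X$ can be brought to the standard one, where $p=\bar p$ and the plane is
spanned by the first $r$ spatial axes.

For $r=2$ we use Eq.~(\ref{AB}), which makes sense in any dimension and
depends only on the oriented plane of $A,B$. At the standard point it equals
$\gamma_1\gamma_2$. For $r=1$ we take the constant $J$ on the identical
pairs, and on the remaining summand
\begin{equation}\label{one}
J(p,A)=\Lambda\,\gamma_1\gamma_*\,\Lambda^{-1},
\end{equation}
where $\Lambda$ carries the standard point to $(p,A)$. This does not depend
on the choice of $\Lambda$, since $\gamma_1\gamma_*$ commutes with all
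$\gamma_k$, $k\ge2$, and hence with the Lorentz transformations which fix the
first axis. Both $\gamma_1\gamma_2$ and $\gamma_1\gamma_*$ are antisymmetric,
commute with $g(\bar p)$ and have square $-1$, so they solve Eq.~(\ref{J}).
They commute with $so(r)\oplus so(m-r)$, so Eq.~(\ref{b1}) becomes an
equality too.

Finally, let $N=1$, $r=2$, $m\ge9$, and suppose that Eq.~(\ref{b1}) is an
equality. According to the Appendix, $\h=so(2)\oplus so(m-2)$. Let
$\gamma_A\gamma_B$ generate the first summand, and regard it as the
imaginary unit on $W$. The complex dimension of $W$ is $2^{4k-2}$ for $m=8k$,
and $2^{4k-1}$ for $m=8k+1$. So $W$ is a single irreducible complex spinor
of $so(m-2)$. The matrix $j$ is complex linear and commutes with $so(m-2)$,
whence $j=\pm\gamma_A\gamma_B$ by Schur's lemma. The sign is absorbed by
interchanging $A$ and $B$. This completes the proof of (C).

In particular, the least number of auxiliary variables is 14 for $d=10$,
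$N=1$, it is 8 for the type IIA particle, and 16 for $d=11$, $N=1$. The
smallest orbits have dimensions 12, 7 and 14. Thus the internal harmonics of
Ref.~\cite{Ban} and the unit vector of Ref.~\cite{BT} cannot be replaced by
anything smaller, and in $d=11$ there is no alternative of the same size.
The case $d=9$, $N=1$, which is not among the nontrivial ones listed in
Ref.~\cite{BG1}, requires 7 variables.

\section{A Lagrangian formulation}

The variables of the preceding section follow from a shortened version of
the actions of Refs.~\cite{BG1,BG2},
\begin{equation}\label{act}
\int d\tau\left[\frac1{2e}\left(\dot x^a-i\theta\Gamma^a\dot\theta
-\omega_\rho A_\rho^a\right)^2
-\Phi_{\rho\sigma}\big((A_\rho A_\sigma)-\delta_{\rho\sigma}\big)\right],
\end{equation}
with $\rho,\sigma=1,\dots,r$ and a symmetric $\Phi_{\rho\sigma}$. Denote
$p=e^{-1}(\dot x-i\theta\Gamma\dot\theta-\omega_\rho A_\rho)$. Variation of
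the auxiliary variables yields
\begin{equation}\label{aux}
(pA_\rho)=0,\qquad (A_\rho A_\sigma)=\delta_{\rho\sigma},\qquad
\omega_\rho p+2\Phi_{\rho\sigma}A_\sigma=0 .
\end{equation}
Contracting the last equation with the vectors $A$ gives
$\Phi_{\rho\sigma}=0$, and then $\omega_\rho=0$. The equations for
$x,\theta,e$ reduce to those of the usual superparticle. The vectors
$A_\rho(\tau)$ remain arbitrary functions subject to the first two conditions
in Eq.~(\ref{aux}), so they are pure gauge. For $r=2$ they contain one
parameter beyond Eq.~(\ref{nu}), the angle of rotation in their own plane,
which drops out of $J$.

A gauge which expresses the auxiliary variables through the original ones
would turn $J$ into a solution in the original phase space. By (A) and (B),
such a gauge cannot be covariant for $r\ge1$, and cannot be continuous for
$r=2$. This holds for any extension, and not only for the action
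(\ref{act}).

\section{A comment on quantization}

It was pointed out in Ref.~\cite{BG1} that the first class constraints on
the momenta of $A,B$ conflict with Eq.~(\ref{phys}). The conflict is present
in every covariant extension with $r\ge1$. Indeed, let $\Psi$ be locally
independent of the auxiliary variables at fixed $p$. The little group is
connected, and by (i) $j$ takes at least two values $j_1,j_2$ on each of its
orbits. The spaces $W_{j_1},W_{j_2}$ are distinct maximal isotropic subspaces
of $W_\C$, so they contain vectors with $w_1^Tgw_2\ne0$. The operators
$\hat L(w_1)$ and $\hat L(w_2)$ both annihilate $\Psi$, and their
anticommutator is a nonzero number. Hence $\Psi=0$.\footnote{Ref.~\cite{BG2}
proposes to remove the conflict by adding eight vectors $\Lambda_i$. However,
the constraints (7a)--(7c) of that paper make both $A$ and $B$ orthogonal to
the nine linearly independent vectors $p,\Lambda_i$. Then $B=\pm A$, and the
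complex structure is not defined.}

For $r=2$, $d>3$, one obtains nonzero states by allowing a holomorphic
dependence on the auxiliary variables. The idea comes from the analytic
superfields of Ref.~\cite{Ban} and from the half-form correction for
fermions \cite{Wu}. Let $U$ be a complex vector, not proportional to $p$,
with $U^2=(Up)=0$. It is a positive multiple of $A+iB$, with $A,B$ as in
Eq.~(\ref{AB}). We take as part of the definition of the quantum theory that
$\Psi$ is holomorphic in $U$ and
\begin{equation}\label{hom}
\Psi(p,\lambda U+\mu p,\theta)=\lambda^s\,\Psi(p,U,\theta),\qquad
\lambda\in\C\setminus\{0\},\quad\mu\in\C,
\end{equation}
with an integer $s$. At fixed $p$ this makes $\Psi$ a section of the line
bundle $\mathcal O(s)$ over the quadric $Z\subset\C P^{m-1}$ of transverse
null directions. We recall that for $m\ge5$ every holomorphic line bundle on
$Z$ is some $\mathcal O(t)$. Its sections are the polynomials of degree $t$
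in $U$ modulo $U^2$, and there are none for $t<0$ \cite{GH}.

Up to normalization, the constraints and the supercharges are
\begin{equation}
\hat L=\frac\partial{\partial\theta}+g\theta,\qquad
\hat Q=\frac\partial{\partial\theta}-g\theta .
\end{equation}
The first class constraints say that $\Psi$ depends only on the component of
$\theta$ in $S/K$. Such functions form a space of dimension $2^{2\ell}$. The
$4\ell$ remaining operators $\hat L,\hat Q$ generate a nondegenerate Clifford
algebra, and by its dimension this space is the irreducible module. It is
therefore the graded product $F_L\otimes F_Q$ of the two Fock spaces. The
group ${\rm Spin}(m)$, having no nontrivial characters, acts on each factor
through the spinor representation of ${\rm Spin}(W)$. The rest of
Eq.~(\ref{phys}) requires
\begin{equation}
\Psi(U)\in\Omega_U\otimes F_Q,
\end{equation}
where $\Omega_U\subset F_L$ is the line annihilated by $\hat L(w)$,
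$w\in W_j$.

For transverse $U=A+iB$ one has $J\gamma_U=i\gamma_U$ and
$\gamma_U\gamma_{\bar U}=2(1-iJ)$. Hence $W_j=\gamma_UK_\C$ depends on $U$
holomorphically. The lines $\Omega_U$ then form a holomorphic subbundle of a
trivial bundle, so that $\Omega\simeq\mathcal O(-s_0)$ with $s_0\ge0$. This
isomorphism respects the action of ${\rm Spin}(m)$, since two such actions
could differ only by a character. To find $s_0$, rotate the plane of $A,B$
through an angle $\varphi$. The vector $U$ acquires the phase
$e^{\pm i\varphi}$. Each of the $\ell$ complex lines in $(W,j)$ is rotated
through $\varphi/2$, so the vacuum $\Omega_U$ acquires the phase
$e^{\pm i\ell\varphi/4}$. Therefore
\begin{equation}
s_0=\ell/4=n/16 .
\end{equation}

Thus the physical states are the sections of $\mathcal O(s-s_0)$ with values
in $F_Q$. There are none for $s<n/16$. For $s=n/16$ there is exactly one
copy of the smallest massless supermultiplet $F_Q$. For $s>n/16$ this
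multiplet is multiplied by the symmetric traceless tensor of $so(d-2)$ of
rank $s-n/16$. For $N=1$ the threshold is $s=1$ in $d=10$ and $s=2$ in
$d=11$, where one recovers the super Yang--Mills and supergravity multiplets,
in agreement with Ref.~\cite{Ban}.

\section{Discussion}

We close with three questions which are not settled here.

a) The bound (\ref{nu}) assumes covariance. Without this assumption no
auxiliary variables are needed for $r\le1$. For $r=2$, Sec.~4 shows that they
must form a space over the cone which has no continuous section. We have not
determined the smallest fibre bundle of this kind.

b) The condition (\ref{hom}) was adopted as a prescription and was not
derived from the action (\ref{act}). It would be useful to obtain the value
$s=n/16$ from a BRST treatment of that action.

c) For the heterotic Green--Schwarz string the matrix of fermionic brackets
has the form (\ref{alg}) at each point $\sigma$, with $p$ replaced by a null
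vector $\Pi(\sigma)$. The argument of Sec.~4 excludes any $J(\sigma)$ which
is a continuous function of $\Pi(\sigma)$ alone. It says nothing about
complex structures which are nonlocal in $\sigma$. Moreover, $\Pi(\sigma)$
does not commute with the fermionic constraints, so Eq.~(\ref{br}) is no
longer automatic and the constructions of Sec.~5 would need modification.

\section*{Appendix}

The estimates used in Sec.~5 belong to the classical theory of large
subgroups of the rotation group (see, e.g., Ref.~\cite{MS}). We derive them
from the dimensions of the lowest representations of simple Lie algebras
\cite{Sl}.

Let $m\ge7$, and let a proper subalgebra $\h\subset so(m)$ act irreducibly
on $\R^m$. We first show that
\begin{equation}\tag{A1}
\dim\h\le m^2/4,
\end{equation}
unless $\h$ is $g_2\subset so(7)$ or $spin(7)\subset so(8)$.

If $\h$ is reducible on $\C^m$, it commutes with an orthogonal complex
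structure. Then $\h\subset u(m/2)$, and Eq.~(A1) holds. Otherwise $\h$ has no
centre, by Schur's lemma, and is semisimple. If it is not simple, then
$\C^m=\C^a\otimes\C^b$ with $a,b\ge2$, and each factor carries an invariant
symmetric or antisymmetric form. Hence
\[
\dim\h\le\frac{a(a+1)}2+\frac{b(b+1)}2\le3+\frac{m(m+2)}8\le\frac{m^2}4 .
\]
For simple $\h$ there are three cases.
\begin{enumerate}
\item The algebras $su(2),su(3),so(5),g_2,su(4)$ have dimensions
$3,8,10,14,15$. Eq.~(A1) can fail only for the last two, with $m=7$. Of
these, only $g_2$ has an irreducible representation of dimension 7.
\item For $su(k)$, $k\ge5$, for $sp(k)$, $k\ge3$, and for
$f_4,e_6,e_7,e_8$, the smallest nontrivial real representations have
dimensions $2k$, $4k$, $26$, $54$, $112$, $248$. The square of each is at
least $4\dim\h$.
\item For $so(k)$, $k\ge7$, one has $m>k$, since $\h$ is proper. For $k=7$
either $m=8$, which is the second exception, or $m\ge21$. For $k=8$ one has
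$m\ge28$. For $k\ge9$ one has
$m\ge\min\{k(k-1)/2,\ 2^{[(k-1)/2]}\}$. Apart from the exception,
$m^2\ge2k(k-1)$.
\end{enumerate}
This proves Eq.~(A1). It gives ${\rm codim}\,\h\ge m(m-2)/4$, while both
exceptions have codimension 7.

Now let $\h$ be any proper subalgebra of $so(m)$, $m\ge7$. If it has an
invariant subspace of dimension $k$, $0<k<m$, then
$\h\subset so(k)\oplus so(m-k)$ and ${\rm codim}\,\h\ge k(m-k)$. Together
with the irreducible case, this shows that always
\begin{equation}\tag{A2}
{\rm codim}\,\h\ge m-1 .
\end{equation}

Finally, let $m\ge8$, and let $\h$ be different from $so(m)$, from
$so(m-1)$ and from $spin(7)\subset so(8)$. If $\h$ has an invariant subspace
with $2\le k\le m-2$, its codimension is at least $k(m-k)\ge2(m-2)$, with
equality only for $so(2)\oplus so(m-2)$. If $\h$ is irreducible, its
codimension is at least $m(m-2)/4$, which equals $2(m-2)$ for $m=8$ and is
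larger for $m\ge9$. In the remaining case $\h$ fixes a vector and is a proper
subalgebra of $so(m-1)$. By Eq.~(A2) its codimension is then at least
$(m-1)+(m-2)$. Thus
\begin{equation}\tag{A3}
{\rm codim}\,\h\ge2(m-2),
\end{equation}
and for $m\ge9$ equality holds only if $\h=so(2)\oplus so(m-2)$.

\end{document}
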